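\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Root}{\mathbf{r}}
\newcommand{\rev}[1]{{#1}^{R}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\half}{\mathsf{half}}
\newcommand{\slink}{\mathsf{SL}}
\newcommand{\DPal}{\mathsf{DPal}}
\newcommand{\Pal}{\mathsf{Pal}}
\newcommand{\eertree}{\mathsf{eertree}}
\newcommand{\out}{\mathit{out}}
\DeclareMathOperator{\polylog}{polylog}

\begin{document}

\title{Computing palindromes on an unrooted tree in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The substrings of an unrooted edge-labeled tree $\T$ are the labels of its simple paths. A tree with $n$ edges can contain $\Theta(n^{3/2})$ distinct palindromes. We show how to compute all of them, in the form of an eertree with suffix links, in deterministic $O(n^{3/2})$ time. This is optimal in the worst case, improves the $O(n^{3/2}\sqrt{\log n})$-time algorithm of Gawrychowski et al.\ [Electron.\ J.\ Comb.\ 2023], and answers a question of Mieno et al.\ [ISAAC 2022]. We also give an output-sensitive algorithm that runs in $O(nP^{1/3}\polylog n)$ time, where $P$ is the number of distinct palindromes. For every $P=n^{\gamma}$ with $0<\gamma<3/2$, a polynomially faster combinatorial algorithm would refute the combinatorial Boolean matrix multiplication hypothesis. The worst-case bound rests on a deterministic algorithm that counts all pairwise sums of two sets of $k\sqrt N$ integers from $[0,N)$ in $O(N\log 2k)$ time, a bound previously achieved for all $k$ only with randomization.
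\end{abstract}

\section{Introduction}

A \emph{palindrome} is a string that equals its reversal. For a single string of length $n$, the basic questions about palindromes have optimal answers. Manacher's algorithm~\cite{Manacher} finds the longest palindrome around every center in $O(n)$ time. There are at most $n+1$ distinct palindromes~\cite{DJP}, and over an integer alphabet they can be found in $O(n)$ time~\cite{GPR} and stored in a linear-size structure called the \emph{eertree}~\cite{RS}.

The same picture holds for a \emph{trie}, where one reads only paths between a node and its ancestors. Funakoshi et al.~\cite{FNIBT} showed that a trie with $n$ edges and height $h$ has at most $n+1$ distinct palindromes, and computed them in $O(n\log h)$ time. Mieno, Funakoshi and Inenaga~\cite{MFI} reduced the time to $O(n)$ for integer alphabets. Online algorithms were later given by Shibata et al.~\cite{Shibata}.

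In an \emph{unrooted} tree all simple paths are read, and the number of palindromes is no longer linear. Brlek, Lafreni\`ere and Proven\c{c}al~\cite{BLP} constructed trees with $\Omega(n^{3/2})$ distinct palindromes, and Gawrychowski, Kociumaka, Rytter and Wale\'n~\cite{GKRW} proved the matching upper bound. The latter authors also gave an algorithm that reports all distinct palindromes. Its running time was $O(n^{3/2}\log n)$ in their preprint and is $O(n^{3/2}\sqrt{\log n})$ in the journal version. Mieno et al.~\cite{MFI} asked whether $O(n^{3/2})$ time is possible. A second natural question is how much time is needed when the number $P$ of distinct palindromes is far below the maximum. To our knowledge, no polynomial improvement over $n^{3/2}$ was known even for $P=O(n)$.

In this paper, we address both questions. We compute the eertree of an unrooted tree, including its suffix links, in deterministic $O(n^{3/2})$ time over a general ordered alphabet (Theorem~\ref{thm:main}). We also compute it in deterministic $O(nP^{1/3}\polylog n)$ time (Theorem~\ref{thm:output}), which is $O(n^{4/3}\polylog n)$ for $P=O(n)$. Finally, we show that a polynomial improvement over $nP^{1/3}$, anywhere in the range of $P$, yields a truly subcubic algorithm for Boolean matrix multiplication (Theorem~\ref{thm:lower}). Thus no combinatorial algorithm runs in time near-linear in $n+P$, unless the combinatorial Boolean matrix multiplication hypothesis fails. This contrasts with squares, for which a compact representation of all distinct ones in a tree can be built in $O(n\log^2 n)$ time~\cite{KPRRW}.

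Our algorithm is closest to that of Gawrychowski et al.~\cite{GKRW}. From it we take the reduction to pairs of tries by centroid decomposition, and the idea that the palindromes centered on a periodic \emph{spine} are described by sumsets. Their decomposition uses thresholds of order $\sqrt n$ and allows $O(\sqrt n)$ exceptional palindromes per node. We instead use one spine for each period that repeats three times, at any scale. This leaves $O(\log n)$ exceptions per node, which makes output sensitivity possible. We remove duplicates without sorting, by attaching the palindromes to the trie eertrees of~\cite{MFI} and merging the results.

The logarithmic factor in~\cite{GKRW} comes from computing sumsets by the fast Fourier transform. The hard case consists of two sets of $k\sqrt N$ integers from $[0,N)$, where $k$ grows slowly. Chan, Jin, Vassilevska Williams and Xu~\cite{CJVX} solved this problem in $O(N\log 2k)$ expected time by a Las Vegas algorithm. The best deterministic bound we know of is $O(N\log 2k+N\log\log N)$, due to Jin and Xu~\cite{JX}, and it needs precomputed advice. We obtain $O(N\log 2k)$ deterministically and without advice (Theorem~\ref{thm:sumset}). The outer scheme of this algorithm is that of~\cite{CJVX}. The new part is a way to find a good hash modulus by refining an interval of candidates, in time that is sublinear in $N$ apart from reading the set to be hashed.

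\section{Preliminaries}

\subsection{Strings and palindromes}

We write $w[i]$ for the $i$th character of a string $w$, $w[i..j]$ for a substring, $\rev w$ for the reversal, and $\varepsilon$ for the empty string. The set of all palindromes, including $\varepsilon$, is $\mathbb P$. A \emph{central factor} of $w$ is obtained by deleting equally many characters from both ends. We let $\half(w)=w[\lfloor |w|/2\rfloor+1..|w|]$. Logarithms are binary.

An integer $p$ with $1\le p\le |w|$ is a \emph{period} of $w$ if $w[i]=w[i+p]$ whenever both sides are defined. The smallest period is $\per(w)$. For a palindrome $w$, the prefix of length $|w|-p$ is a palindrome iff $p$ is a period. A non-empty string $z$ is \emph{primitive} if it is not a power of a shorter string, and in that case its $|z|$ rotations are distinct. We write $z^\infty$ for $zzz\cdots$.

We use the periodicity lemma~\cite{FW}: if $p$ and $p'$ are periods of $w$ and $p+p'\le|w|$, then $\gcd(p,p')$ is a period of $w$. In particular, if $z$ is primitive, every prefix of $z^\infty$ of length at least $2|z|$ has smallest period $|z|$.

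A non-empty palindrome $q$ is \emph{cubic} if $|q|\ge 3\,\per(q)$. The primitive string $q[1..\per(q)]$ is then called its \emph{generator}.

\begin{lemma}\label{lem:few}
Let $w$ be a string of length at most $\nu$, where $\nu\ge2$.
\begin{enumerate}
\item[(a)] If $z\neq z'$ are primitive, $|z|\le|z'|$, and both $z^3$ and $z'^3$ are prefixes of $w$, then $|z'|>2|z|$.
\item[(b)] The string $w$ has $O(\log\nu)$ palindromic prefixes that are not cubic.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Clearly $|z|<|z'|$. If $|z'|\le2|z|$, then $z^3$ has periods $|z|$ and $|z'|$, and hence their gcd as a period. Its prefix $z'$ is then not primitive, a contradiction.

(b) If $q\ne\varepsilon$ is a non-cubic palindromic prefix, every shorter palindromic prefix has length at most $|q|-\per(q)<\frac23|q|$.
\end{proof}

\subsection{Trees, tries and eertrees}

The input is an unrooted tree $\T$ with $n$ edges, each labeled by one character. Adjacent edges may have equal labels. Let $\DPal(\T)$ be the set of palindromes that label simple paths of $\T$, and let $P=|\DPal(\T)|$. We first sort the labels in $O(n\log n)$ time and replace them by their ranks in $[1..n]$. All further work is done on a word RAM with $\Theta(\log n)$-bit words.

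\begin{theorem}[\cite{BLP,GKRW}]\label{thm:count}
The maximum of $|\DPal(\T)|$ over all trees with $n$ edges is $\Theta(n^{3/2})$.
\end{theorem}

A \emph{trie} is a rooted tree in which the edges to the children of a node have distinct labels. We identify a trie node with the string read from the root to it. The palindromes of a trie are the palindromic substrings of these strings.

The structure $\eertree(\T)$ consists of two tries, with roots $\varepsilon$ and $\bot$. Each $w\in\DPal(\T)$ is the node reached by spelling $\half(w)$ from $\varepsilon$ if $|w|$ is even, and from $\bot$ if $|w|$ is odd. So the child of $w$ by character $c$ is $cwc$, and the child of $\bot$ by $c$ is $c$. The \emph{suffix link} $\slink(w)$ of $w\ne\varepsilon$ points to the longest proper palindromic suffix of $w$. The eertree of a trie is defined in the same way.

\begin{theorem}[{\cite[Sections 3.4 and 4.2]{MFI}}]\label{thm:trie}
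Consider a trie with $\nu$ edges over an integer alphabet of size polynomial in $\nu$. In $O(\nu)$ time one can build its eertree and find, for each trie node $u$, the eertree node of the longest palindromic suffix of $u$.
\end{theorem}

\begin{lemma}[merging]\label{lem:merge}
Given a rooted tree with $M$ edges labeled from $[1..n]$, we can compute the trie with the same set of root-to-node strings, and the map from old nodes to new nodes, in $O(M)$ time. We use one scratch array of size $n$, which is shared by all calls.
\end{lemma}
\begin{proof}
A new node is a group of old nodes, and we start from the group containing only the root. To process a group, distribute the children of its members into buckets by edge label. Each non-empty bucket becomes a child group and is then cleared. Every old edge is handled once.
\end{proof}

A \emph{partial eertree} is a pair of rooted trees read in the same way as an eertree, in which every node other than $\bot$ represents a member of $\DPal(\T)$. Some palindromes may be missing and others may be repeated. Suppose that some partial eertrees of total size $M$ together represent all of $\DPal(\T)$. By identifying their roots and applying Lemma~\ref{lem:merge}, we obtain the nodes and edges of $\eertree(\T)$. After a radix sort of the edges, this takes $O(M+n)$ time.

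\subsection{Multiplication and sumsets}

For sets of integers, $X+Y=\{x+y\mid x\in X,\ y\in Y\}$. We use two known results. Both algorithms are deterministic.

\begin{theorem}[{\cite[Section 4.3.3]{Knuth}}, \cite{Furer}]\label{thm:mult}
Two $L$-bit integers can be multiplied in $O(L)$ time on a word RAM with $\Omega(\log L)$-bit words.
\end{theorem}

By packing entries into $O(\log N)$-bit digits, Theorem~\ref{thm:mult} gives the convolution of two length-$N$ vectors with non-negative entries of size $N^{O(1)}$ in $O(N\log N)$ time. We call this the \emph{standard convolution}.

\begin{theorem}[\cite{BFN}]\label{thm:sparse}
Given non-empty sets $X,Y\subseteq[0,N)$ as lists, $X+Y$ can be computed in $O(|X+Y|\polylog N)$ time.
\end{theorem}

\section{Algorithm for computing \texorpdfstring{$\DPal(\T)$}{DPal(T)}}\label{sec:algo}

\subsection{Overview of our algorithm}

A tree with $\nu\ge2$ edges can be split in $O(\nu)$ time into two subtrees $\T_1,\T_2$ that share exactly one node $\Root$ and have at most $2\nu/3$ edges each. To do so, take a centroid as $\Root$ and divide its branches into two groups. We split $\T$ recursively in this way, and call the subtrees that get split \emph{pieces}. Summing over all pieces,
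\begin{equation}\label{eq:pieces}
\sum\nu=O(n\log n)\qquad\text{and}\qquad\sum\nu^{3/2}=O(n^{3/2}),
\end{equation}
where the second sum decreases by a factor of at least $\sqrt{3/2}$ per level. Every path with at least two edges is contained in a smallest piece, and there it runs from one part through $\Root$ into the other. Palindromes of length at most one are reported directly.

Fix a piece with $\nu$ edges. Root $\T_1$ and $\T_2$ at $\Root$ and turn them into tries $\A$ and $\B$ by Lemma~\ref{lem:merge}. The labels of the paths from $\T_2$ through $\Root$ into $\T_1$ are exactly the strings $\rev vu$ with $u\in\A$ and $v\in\B$. If $|u|\ge|v|$, such a string is a palindrome iff $u=qv$ for some $q\in\mathbb P$. Define
\[
\Pal(\A,\B)=\{\rev vqv\mid q\in\mathbb P,\ qv\in\A,\ v\in\B\}.
\]

\begin{observation}\label{obs:pal}
The palindromes that label paths from $\T_2$ through $\Root$ into $\T_1$ are exactly the members of $\Pal(\A,\B)\cup\Pal(\B,\A)$.
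\end{observation}

By symmetry, it suffices to build a partial eertree containing $\Pal(\A,\B)$. We call $(q,v)$ a \emph{pair} if $q\in\mathbb P$, $qv\in\A$ and $v\in\B$. A pair is \emph{periodic} if $q$ is cubic and $(\rev z)^3$ is a prefix of $v$, where $z$ is the generator of $q$. All other pairs are \emph{sporadic}.

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\textbf{Our strategy for $\Pal(\A,\B)$}
\begin{itemize}
\item \textbf{Preprocessing:} Build the eertree of $\A$, and find the palindromic nodes of $\A$ and their generators.
\item \textbf{Case (A):} Enumerate the sporadic pairs one by one. There are only $O(\nu\log\nu)$ of them.
\item \textbf{Case (B):} For each generator, obtain the palindromes of the periodic pairs from sumsets, without enumerating the pairs.
\end{itemize}
\end{minipage}}
\end{center}

\subsection{Preprocessing phase}

We sort and rank the labels in the piece, so that a child can be found by binary search, and apply Theorem~\ref{thm:trie} to $\A$. This identifies the palindromic nodes $q\in\A$ and their eertree nodes. For $q\ne\varepsilon$, the period $\per(q)$ is the distance from $q$ to its nearest palindromic proper ancestor. Hence one depth-first traversal finds all cubic palindromes in $\A$ and their generators. We name a generator $z$ by the node $z^3\in\A$.

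For a generator $z$ of length $p$, let $Z(i)$, $i\in\mathbb Z$, be the $p$-periodic sequence with $Z(1..p)=z$. Then
\[
z^\infty=Z(1)Z(2)\cdots\qquad\text{and}\qquad(\rev z)^\infty=Z(0)Z(-1)\cdots.
\]

\begin{lemma}\label{lem:sym}
All cubic palindromes $q$ with generator $z$ have the same length modulo $p$, which we denote by $o$. Moreover, $Z(i)=Z(o+1-i)$ for all $i$, and $z^\infty=q\,(\rev z)^\infty$ for each such $q$.
\end{lemma}
\begin{proof}
Since $q=Z(1..|q|)$ is a palindrome, $Z(i)=Z(|q|+1-i)$ holds for $1\le i\le p$, and thus for all $i$. If this identity holds for two lengths, then $Z$ is invariant under the shift by their difference. As $z$ is primitive, the difference is a multiple of $p$. The last claim is the identity $Z(|q|+i)=Z(1-i)$.
\end{proof}

A generator $z$ is \emph{active} if $(\rev z)^3\in\B$. For an active $z$, let $\A_z$ be the subtree of $\A$ rooted at $z^3$, let $\B_z$ be the subtree of $\B$ rooted at $(\rev z)^3$, and let $n_z\le\nu$ be their total number of nodes. The \emph{spine} of $z$ consists of the prefixes of $z^\infty$ in $\A$ and the prefixes of $(\rev z)^\infty$ in $\B$. Let $s_z$ be its number of edges.

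\begin{lemma}\label{lem:sizes}
The total length of all generators is $O(\nu)$. Summing over the active generators,
\[
\sum_z s_z=O(\nu),\qquad\sum_z n_z=O(\nu\log\nu),\qquad\sum_z n_z/\sqrt{|z|}=O(\nu).
\]
\end{lemma}
\begin{proof}
A prefix of $z^\infty$ of length at least $2|z|$ has smallest period $|z|$, so it determines $z$. Since $z^3\in\A$, such prefixes form more than a third of the prefixes of $z^\infty$ in $\A$. Thus the numbers of prefixes of $z^\infty$ in $\A$ sum to $O(\nu)$ over all generators. The same argument applies to $\rev z$ and $\B$ for active $z$. This proves the first two bounds.

By Lemma~\ref{lem:few}(a), the lengths of the generators $z$ with a fixed node $u\in\A_z$ more than double from one to the next. So there are $O(\log\nu)$ of them, and the values $1/\sqrt{|z|}$ sum to $O(1)$. The same holds for a fixed node of $\B$.
\end{proof}

For each generator, we read $z$ from $\A$ and follow $z^\infty$ in $\A$ and $(\rev z)^\infty$ in $\B$ as far as possible. For an inactive $z$, the walk in $\B$ has fewer than $3|z|$ steps. By Lemma~\ref{lem:sizes} and its proof, the whole phase takes $O(\nu\log\nu)$ time.

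\subsection{Computing phase}

\paragraph*{Algorithm for case (A).}
For a fixed palindrome $q\in\A$, the set of strings $v$ for which $(q,v)$ is sporadic is closed under taking prefixes. We enumerate it by traversing the subtree of $q$ in $\A$ and the trie $\B$ simultaneously. At $(qv,v)$ we look up each child label of $qv$ among the children of $v$. If $q$ is cubic with an active generator $z$, we do not enter the node $(\rev z)^3$. We attach a copy of the visited trie below the eertree node of $q$, so that the copy of $v$ represents $\rev vqv$.

\begin{lemma}\label{lem:sporadic}
Case (A) creates $O(\nu\log\nu)$ nodes and takes $O(\nu\log^2\nu)$ time.
\end{lemma}
\begin{proof}
Fix $u\in\A$ and count the sporadic pairs with $qv=u$. By Lemma~\ref{lem:few}(b), $O(\log\nu)$ of them have a non-cubic $q$. By Lemma~\ref{lem:few}(a), the others use $O(\log\nu)$ generators.

Consider one generator $z$, and let $\ell$ be the length of the longest common prefix of $u$ and $z^\infty$. By Lemma~\ref{lem:sym}, the longest common prefix of $v$ and $(\rev z)^\infty$ has length $\ell-|q|$. Thus $0\le\ell-|q|<3|z|$. Since $|q|$ is fixed modulo $|z|$, there are at most three choices of $q$.

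So $u$ is visited $O(\log\nu)$ times, and each visit costs $O((1+\deg u)\log\nu)$ time.
\end{proof}

\paragraph*{Algorithm for case (B).}
Fix an active generator $z$, with $p$, $Z$ and $o$ as above. We give a \emph{type} to each node of $\A_z$ and $\B_z$.
\begin{itemize}
\item Write $u\in\A_z$ as $z^\infty[1..\ell(u)]\,t$ with $\ell(u)$ maximal. Its type is $(\ell(u)\bmod p,\ t)$.
\item Write $v\in\B_z$ as $(\rev z)^\infty[1..\ell(v)]\,t$ with $\ell(v)$ maximal. Its type is $((\ell(v)+o)\bmod p,\ t)$.
\end{itemize}
For a type $\tau=(a,t)$, let $X_\tau$ and $Y_\tau$ be the sets of $\ell$-values of the nodes of type $\tau$ in $\A_z$ and in $\B_z$, respectively. Put $m_\tau=|X_\tau|+|Y_\tau|$, so that $\sum_\tau m_\tau=n_z$. Define
\[
D_\tau=X_\tau+Y_\tau,\qquad\out_z=\sum_\tau|D_\tau|,\qquad w(\tau,d)=\rev t\;Z(a-d+1..a)\;t.
\]

\begin{lemma}\label{lem:types}
The strings $w(\tau,d)$ with $d\in D_\tau$ are pairwise distinct members of $\DPal(\T)$. They include $\rev vqv$ for every periodic pair $(q,v)$ with generator $z$.
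\end{lemma}
\begin{proof}
Let $u\in\A_z$ and $v\in\B_z$ have type $\tau=(a,t)$, and let $d=\ell(u)+\ell(v)$. Then
\[
\rev vu=\rev t\;Z(1-\ell(v)..\ell(u))\;t=w(\tau,d),
\]
and this string labels a path of $\T$. Since $\ell(u)-\ell(v)\equiv o\pmod p$, Lemma~\ref{lem:sym} gives $Z(i)=Z(\ell(u)+1-\ell(v)-i)$ for all $i$. Hence the string is a palindrome.

If $t\ne\varepsilon$, then $t[1]\ne Z(a+1)$ by the maximality of $\ell(u)$. Also $d\ge6p$. So $Z(a-d+1..a)$ is the longest central factor of $w(\tau,d)$ with period $p$, and the palindrome determines $d$ and $t$. The last $p$ characters of this factor determine $a$, because $z$ is primitive.

Finally, let $(q,v)$ be periodic with generator $z$, and put $u=qv$. Then $u\in\A_z$ and $v\in\B_z$. By Lemma~\ref{lem:sym}, $\ell(u)=|q|+\ell(v)$, the two nodes have the same $t$, and $|q|\equiv o\pmod p$. So they have the same type.
\end{proof}

\begin{lemma}\label{lem:build}
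Apart from the time to compute the sumsets $D_\tau$, a partial eertree containing all $w(\tau,d)$ with $d\in D_\tau$ can be built in $O(n_z+s_z+\out_z)$ time.
\end{lemma}
\begin{proof}
In $\A_z\cup\B_z$, delete the spine edges and identify the spine nodes that have the same type $(a,\varepsilon)$. Then apply Lemma~\ref{lem:merge} to each resulting tree. We obtain a forest whose nodes are the types, in which $(a,t)$ is the parent of $(a,tc)$. We also obtain all sets $X_\tau$ and $Y_\tau$. This takes $O(n_z+s_z)$ time.

Consider first the types $(a,\varepsilon)$. Each of their palindromes is a factor of $Z$ with center $(2a-d+1)/2$, where $2a-d\equiv o\pmod p$. Thus $2a-d$ takes at most two values modulo $2p$. If two of these factors have the same value, their centers differ by a multiple of $p$, so the shorter is a central factor of the longer. For each of the two values, we take the longest palindrome and spell its half as a path below $\varepsilon$ or $\bot$. This takes $O(s_z)$ time. Every other palindrome with that value is found on the path by its depth.

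Now let $\tau=(a,t)$ and $\tau'=(a,tc)$. The parent of a node of type $\tau'$ has type $\tau$ and the same $\ell$-value. Therefore $D_{\tau'}\subseteq D_\tau$, and $w(\tau',d)=c\,w(\tau,d)\,c$. We process the types top-down. At $\tau$, we write the node of $w(\tau,d)$ into cell $d$ of a scratch array of size $s_z+1$, for all $d\in D_\tau$. Before proceeding, we create the nodes for all child types of $\tau$, finding their parents in this array. The cost is $O(1)$ per node and per type.
\end{proof}

It remains to compute the sumsets. Theorem~\ref{thm:sumset}, proved in Section~\ref{sec:sumset}, does this in $O(N\log2k)$ time for two subsets of $[0,N)$ of size at most $k\sqrt N$, where $1\le k\le\sqrt N$.

\begin{lemma}\label{lem:cost}
Let $N_z=\lceil n_z/p\rceil$. Then $\out_z=O(n_z\sqrt{N_z})$, and all sets $D_\tau$ can be computed in $O(n_z\sqrt{N_z})$ time.
\end{lemma}
\begin{proof}
Each of $X_\tau$ and $Y_\tau$ lies in a single residue class modulo $p$ and in the interval $[3p,3p+n_z)$. After the map $x\mapsto\lfloor x/p\rfloor-3$, we thus need the sumset of two subsets of $[0,N_z)$. In particular,
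\[
|D_\tau|\le\min\{m_\tau^2,2N_z\}\le m_\tau\sqrt{2N_z}.
\]
If $m_\tau\le\sqrt{N_z}$, we try all pairs and remove duplicates with a scratch array, in $O(m_\tau^2)$ time. Otherwise Theorem~\ref{thm:sumset} takes $O(N_z\log(2m_\tau/\sqrt{N_z}))$ time. Both bounds are $O(m_\tau\sqrt{N_z})$, and we sum over $\tau$.
\end{proof}

\subsection{Computing the suffix links}

The suffix links can be recovered by applying Theorem~\ref{thm:trie} to the eertree itself. Let $\mathit{lps}(w)$ be the longest palindromic suffix of $\half(w)$.

\begin{lemma}\label{lem:link}
Let $w$ be a non-empty palindrome, $y=\slink(w)$, and $c$ a character. If the suffix $y$ is preceded by $c$ in $w$, then $\slink(cwc)=cyc$. Otherwise $\slink(cwc)=\mathit{lps}(cwc)$.
\end{lemma}
\begin{proof}
The first claim is immediate. For the second, it suffices to show that $|\slink(cwc)|\le\lceil|w|/2\rceil+1$, which is the length of $\half(cwc)$. This is clear if $\slink(cwc)=c$. Otherwise $\slink(cwc)=cy'c$, where $y'$ is a palindromic suffix of $w$ that is preceded by $c$ and is shorter than $y$.

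The numbers $p=|w|-|y|$ and $p'=|w|-|y'|$ are periods of $w$, with $p<p'$ and $w[p]\ne c=w[p']$. If $p+p'\le|w|$, then $\gcd(p,p')$ would be a period, which forces $w[p]=w[p']$. Hence $p'>|w|/2$, and so $|y'|\le\lceil|w|/2\rceil-1$.
\end{proof}

\begin{lemma}\label{lem:links}
Given the nodes and edges of $\eertree(\T)$, its suffix links can be computed in $O(P+n)$ time.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:trie} to the two tries of $\eertree(\T)$. Their labels are at most $P$, since every character is a palindrome. All palindromes in these tries belong to $\DPal(\T)$. By merging their eertrees with $\eertree(\T)$ using Lemma~\ref{lem:merge}, we obtain a pointer from each $w$ to $\mathit{lps}(w)$.

Next, traverse $\eertree(\T)$ depth-first, keeping $\half(w)$ in an array so that any character of $w$ is available in $O(1)$ time. Starting from $\slink(c)=\varepsilon$ and $\slink(cc)=c$, Lemma~\ref{lem:link} gives the length of every suffix link and tells us which case applies. In the second case we already have the pointer.

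Each node has at most one child in the first case. To resolve these children, process the nodes $y$ by increasing length, keeping for each $y$ the list of nodes known to link to it. Load the children of $y$ into a scratch array. For each $w$ in the list of $y$ that has a first-case child $cwc$, add $cwc$ to the list of $cyc$. Since $cyc$ is longer than $y$, every list is complete when it is processed.
\end{proof}

We can now put the parts together.

\begin{theorem}\label{thm:main}
For an unrooted tree $\T$ with $n$ edges over a general ordered alphabet, $\DPal(\T)$ can be computed deterministically in $O(n^{3/2})$ time, in the form of the edge-sorted $\eertree(\T)$ with suffix links. This is optimal in the worst case.
\end{theorem}
\begin{proof}
For each piece, we run both phases on $(\A,\B)$ and on $(\B,\A)$. By Observation~\ref{obs:pal} and Lemma~\ref{lem:types}, the resulting partial eertrees, together with the palindromes of length at most one, represent exactly $\DPal(\T)$.

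In a piece with $\nu$ edges we have $N_z\le2\nu/|z|$. By Lemmas~\ref{lem:sizes}, \ref{lem:sporadic}, \ref{lem:build} and~\ref{lem:cost}, the time for the piece, and hence the number of nodes created, is
\[
O\Bigl(\nu\log^2\nu+\sqrt\nu\sum_z n_z/\sqrt{|z|}\Bigr)=O(\nu^{3/2}).
\]
By~\eqref{eq:pieces}, the total is $O(n^{3/2})$. Merging the partial eertrees and applying Lemma~\ref{lem:links} take the same time. Optimality follows from Theorem~\ref{thm:count}.
\end{proof}

\section{Computing sumsets deterministically}\label{sec:sumset}

Let $X$ and $Y$ be multisets of integers from $[0,N)$, and let $H=2N$. We want to compute
\[
c(i)=|\{(x,y)\in X\times Y\mid x+y=i\}|\qquad\text{for all }0\le i<H.
\]
As in~\cite{CJVX}, we obtain upper bounds on the counts by recursion, and find the small counts by one low-precision product. We then repeatedly hash the set $U$ of unresolved positions so that most of them become isolated.

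We hash by reducing modulo an integer $m$, which need not be prime. Choosing a modulus by counting its collisions is a known derandomization device~\cite{CL,JX}. The difficulty here is that all these choices together must take only $O(N)$ time.

\subsection{Finding a modulus}

\begin{lemma}\label{lem:modulus}
Let $H$ be sufficiently large, and let a non-empty set $U\subseteq[0,H)$ be given as a list. Put $K=H/|U|$ and $J=\lfloor K^{1/16}\rfloor$. In deterministic $O(|U|+H/\log^{1/8}H)$ time, we can find an integer $m$ with $H/J\le m\le4H/J$ such that at most $16|U|/K^{7/8}$ elements of $U$ are congruent modulo $m$ to another element of $U$.
\end{lemma}
\begin{proof}
For a block length $h$ and integers $e$ and $a$, define
\[
r_h(e)=\bigl|\{(u,u')\in U^2\mid\lfloor u'/h\rfloor-\lfloor u/h\rfloor=e\}\bigr|,
\qquad
\Phi_h(a)=\sum_{j=1}^{J}\ \sum_{e=ja}^{j(a+1)}r_h(e).
\]
We use $\Phi_h(a)$ as a score for the interval $[ah,(a+1)h)$ of moduli. We claim that if $h=qh'$ for an integer $q$, then
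\begin{equation}\label{eq:refine}
\sum_{a'=qa}^{q(a+1)-1}\Phi_{h'}(a')\le2\,\Phi_h(a).
\end{equation}
To see this, fix $j$ and $(u,u')$, and let $e'=\lfloor u'/h'\rfloor-\lfloor u/h'\rfloor$. The value $e'$ lies in at most two of the intervals $[ja',j(a'+1)]$. If it lies in one, then $qja\le e'\le qj(a+1)$. As $\lfloor u/h\rfloor=\lfloor\lfloor u/h'\rfloor/q\rfloor$, this gives $ja\le\lfloor u'/h\rfloor-\lfloor u/h\rfloor\le j(a+1)$. So $j$ and $(u,u')$ are also counted in $\Phi_h(a)$, which proves~\eqref{eq:refine}.

Let $\lambda=\lceil\log^{1/4}H\rceil$ and $a_0=\lceil H/(J\lambda^5)\rceil$. We choose $m$ in three steps.
\begin{enumerate}
\item Choose $a_1\in[a_0,2a_0)$ minimizing $\Phi_{\lambda^5}(a_1)$.
\item Choose $a_2\in[\lambda^2a_1,\lambda^2(a_1+1))$ minimizing $\Phi_{\lambda^3}(a_2)$.
\item Choose $m\in[\lambda^3a_2,\lambda^3(a_2+1))$ minimizing $\Phi_1(m)$.
\end{enumerate}
Then $a_0\lambda^5\le m<2a_0\lambda^5$. Since $\lambda^5\le H^{15/16}\le H/J$, we have $H/J\le m\le4H/J$.

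In step 1, each $j$ and $(u,u')$ are counted for at most two candidates, so the scores sum to at most $2J|U|^2$. Applying~\eqref{eq:refine} twice gives
\[
\Phi_1(m)\le\frac2{\lambda^3}\cdot\frac2{\lambda^2}\cdot\frac{2J|U|^2}{a_0}\le\frac{8J^2|U|^2}{H}\le\frac{8|U|}{K^{7/8}}.
\]
If $u<u'$ are congruent modulo $m$, then $u'-u=jm$ with $1\le j\le J$, so this pair is counted in $\Phi_1(m)$. Thus at most $2\Phi_1(m)$ elements collide.

We turn to the running time. In $O(|U|+H/\lambda^3)$ time we compute the number of elements of $U$ in each block, for the block lengths $\lambda^5$ and $\lambda^3$. We also build the bit vector of $U$, packed into $O(H/\lambda^4)$ words, together with lists of the non-empty blocks and non-zero words.

In step 1, all values $r_{\lambda^5}(e)$ come from one standard convolution of the block counts with their reversal. This takes $O(H\log H/\lambda^5)=O(H/\lambda)$ time. With prefix sums, the $a_0$ scores take $O(a_0J)=O(H/\lambda)$ further time.

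In steps 2 and 3, each score needs $O(J^2)$ values of $r_h$, and we compute each value separately as an inner product. For $h=\lambda^3$, we scan the non-empty blocks, in $O(\min\{|U|,H/\lambda^3\})$ time. For $h=1$, we scan the non-zero words using shifts, bitwise AND and a table of bit counts, in $O(\min\{|U|,H/\lambda^4\})$ time. The table is built in $O(\sqrt H)$ time. For every $x>0$,
\[
J^2\min\{|U|,x\}\le K^{1/8}|U|^{1/8}x^{7/8}=H^{1/8}x^{7/8}.
\]
So step 2 takes $O(\lambda^2\cdot H\lambda^{-21/8})=O(H\lambda^{-5/8})$ time, and step 3 takes $O(\lambda^3\cdot H\lambda^{-7/2})=O(H\lambda^{-1/2})$ time. All these bounds are $O(H/\log^{1/8}H)$.
\end{proof}

\subsection{Recovering the counts}

\begin{theorem}\label{thm:sumset}
Let $1\le k\le\sqrt N$, and let $X$ and $Y$ be multisets of at most $k\sqrt N$ integers from $[0,N)$. All counts $c(i)$, and hence $X+Y$, can be computed deterministically in $O(N\log2k)$ time.
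\end{theorem}
\begin{proof}
We prove the bound $CN\log2k$ by induction on $N$, for a suitable constant $C$. If $N$ is below a sufficiently large constant or $k\ge N^{1/10}$, the standard convolution suffices. So assume that $N$ is large and $k\sqrt N<N^{3/5}$.

\smallskip\noindent\textbf{Folding.}
For $N^{3/5}\le m<N$, define $f_m(\rho)=\sum_{i\equiv\rho\ (\mathrm{mod}\ m)}c(i)$ for $0\le\rho<m$. To compute $f_m$, reduce the elements of $X$ and $Y$ modulo $m$ and solve this instance recursively. If its counts are $c'$, then $f_m(\rho)=c'(\rho)+c'(\rho+m)$.

The recursive instance has parameters $m$ and $k'=k\sqrt{N/m}$, with $1\le k'\le\sqrt m$. It therefore takes time at most
\begin{equation}\label{eq:fold}
Cm\log2k'\le\psi(N/m)\cdot CN\log2k,\qquad\text{where }\psi(x)=\frac{1+\frac12\log x}{x}.
\end{equation}
The function $\psi$ is decreasing for $x\ge1$. The additional work is $O(m)$.

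\smallskip\noindent\textbf{Upper bounds.}
Let $m_0=\lfloor N/16\rfloor$, compute $f_{m_0}$, and put $\mu(i)=f_{m_0}(i\bmod m_0)$. Then $c(i)\le\mu(i)$. Each residue class has at most $40$ positions in $[0,H)$, so
\[
\sum_i\mu(i)\le40|X||Y|\le20k^2H.
\]
The factor in~\eqref{eq:fold} for this call is at most $\psi(16)<1/4$.

\smallskip\noindent\textbf{Small counts.}
Let $K_0$ be a large constant, fixed below, and let $b$ be the least power of two with $b-1\ge40K_0k^2$. By Theorem~\ref{thm:mult}, we can compute
\[
W=\Bigl(\sum_{x\in X}b^x\Bigr)\Bigl(\sum_{y\in Y}b^y\Bigr)=\sum_ic(i)\,b^i
\]
in $O(N\log2k)$ time. To locate the digits that might be spoiled by carries, set $\kappa(0)=0$ and $\kappa(i+1)=\lfloor(\kappa(i)+\mu(i))/b\rfloor$. Let
\[
U=\{i\in[0,H)\mid\kappa(i)>0\text{ or }\kappa(i+1)>0\}.
\]
By induction on $i$, the true carry into digit $i$ of $\sum_ic(i)b^i$ is at most $\kappa(i)$. For $i\notin U$ this carry is zero and $c(i)\le\mu(i)<b$. Hence $c(i)$ is the $i$th base-$b$ digit of $W$.

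Summing the recurrence for $\kappa$ gives $(b-1)\sum_i\kappa(i)\le\sum_i\mu(i)$. Thus $|U|\le2\sum_i\kappa(i)\le H/K_0$.

\smallskip\noindent\textbf{Remaining counts.}
We proceed in rounds until $U$ is empty, keeping the invariant that $c(i)$ is known for all $i\notin U$. In a round, let $K\ge K_0$, $J$ and $m$ be as in Lemma~\ref{lem:modulus}. Then $m\ge H^{15/16}\ge N^{3/5}$, and $N/m\ge J/8>1$ when $K_0$ is large. So we can compute $f_m$ recursively.

Suppose that $i$ is the only element of $U$ in its residue class modulo $m$. The class has at most $J$ positions. We obtain $c(i)$ by subtracting the other, known, counts from $f_m(i\bmod m)$, and we remove $i$ from $U$. After the round, either $U$ is empty or $K$ has grown to at least $K^{15/8}/16$. This is at least $K^{3/2}$ when $K_0\ge2^{11}$. So there are $O(\log\log N)$ rounds.

Outside its recursive call, a round takes
\[
O\bigl(|U|J+m+H/\log^{1/8}H\bigr)=O\bigl(N/J+N/\log^{1/8}N\bigr)
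\]
time, which sums to $O(N)$ over all rounds. In round $t=0,1,\dots$ we have $J\ge\lfloor K_0^{(3/2)^t/16}\rfloor$. We fix $K_0$ so large that the factors $\psi(J/8)$ sum to at most $1/4$ over all rounds.

\smallskip
In total, the recursive calls take at most $\frac12CN\log2k$ time. The other work takes at most $C'N\log2k$ time, where $C'$ does not depend on $C$. Any $C\ge2C'$ that also covers the base cases completes the induction.
\end{proof}

\section{Output-sensitive computation}

\subsection{An upper bound}

The algorithm of Section~\ref{sec:algo} may produce the same palindrome from many spines. However, a single spine never produces a palindrome twice in case (B), and a small spine produces few palindromes. Balancing these two facts gives the following bound.

\begin{theorem}\label{thm:output}
For an unrooted tree $\T$ with $n$ edges and $P$ distinct palindromes, $\eertree(\T)$ with suffix links can be computed deterministically in $O(nP^{1/3}\polylog n)$ time. The value $P$ need not be known in advance.
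\end{theorem}
\begin{proof}
Run the algorithm of Section~\ref{sec:algo}, but compute each $D_\tau$ with $X_\tau,Y_\tau\ne\emptyset$ by Theorem~\ref{thm:sparse}. By~\eqref{eq:pieces} and Lemmas~\ref{lem:sizes}, \ref{lem:sporadic}, \ref{lem:build} and~\ref{lem:links}, the total time is
\[
O\Bigl(\bigl(n+\textstyle\sum\out_z\bigr)\polylog n\Bigr).
\]
The sum ranges over all pieces, both orders of their tries, and all active generators.

Lemma~\ref{lem:types} gives $\out_z\le P$, and Lemma~\ref{lem:cost} gives $\out_z=O(n_z^{3/2})$. Therefore
\[
\out_z=\out_z^{2/3}\cdot\out_z^{1/3}=O(n_zP^{1/3}).
\]
Finally, $\sum n_z=O(n\log^2n)$ by Lemma~\ref{lem:sizes} and~\eqref{eq:pieces}.
\end{proof}

\subsection{A conditional lower bound}

The \emph{combinatorial Boolean matrix multiplication hypothesis} states that no combinatorial algorithm multiplies two $M\times M$ Boolean matrices in $O(M^{3-\delta})$ time for a constant $\delta>0$. As usual in pattern matching (see~\cite{CJVX}), ``combinatorial'' is an informal term for algorithms that do not use fast matrix multiplication. Convolutions are allowed, so our algorithms qualify. The reduction below does not depend on this term. Its gadgets are combs in the spirit of~\cite{BLP}, and it encodes two indices in one distance, as in the reduction to Hamming distances attributed to Indyk (see~\cite{CJVX}).

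\begin{theorem}\label{thm:lower}
Fix $0<\gamma<3/2$ and $\epsilon>0$. Suppose that an algorithm computes $\eertree(\T)$ in $O(n^{1+\gamma/3-\epsilon})$ time for all trees over a five-letter alphabet with $n$ edges and $P\le n^\gamma$. Then two $M\times M$ Boolean matrices can be multiplied in $O(M^{3-\delta})$ time for some $\delta>0$, by a procedure that only builds trees, calls this algorithm, and reads its output.
\end{theorem}
\begin{proof}
Let $s=2^h$, and let $k$ be chosen below. We first compute a \emph{batch} of $s$ Boolean products $F_tG_t$, $0\le t<s$, with one call. Here $F_t$ is an $s\times k$ matrix and $G_t$ is a $k\times s$ matrix, with indices starting from $0$. Give each $t$ a distinct code $x_t\in\{\mathtt1,\mathtt2\}^h$.

For each $0\le i<k$, build a comb as follows. Start from a path with nodes $0,\dots,2s^2$ whose edges are labeled $\mathtt0$.
\begin{itemize}
\item Whenever $F_t[\alpha,i]=1$, attach a new path spelling $x_t$ at node $\alpha$.
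\item Whenever $G_t[i,\beta]=1$, attach a new path spelling $x_t$ at node $s^2+s(\beta+1)$.
\end{itemize}
Join the last node of each comb to the first node of the next by a \emph{connector} of two edges spelling $\#\$$. The resulting tree has at least $ks^2$ and at most $O(ks^2h)$ edges.

A simple path traverses all complete connectors in the same direction, so its label cannot contain both $\#\$$ and $\$\#$. Hence a palindromic path contains no complete connector. If it contains a connector edge, that edge is its first or last one, so its first and last edges are connector edges with the same label. They must be the same edge, since otherwise the path would contain a complete connector. So every palindrome other than $\#$ and $\$$ lies within one comb.

Within a comb, a palindrome without $\mathtt0$ is a string over $\{\mathtt1,\mathtt2\}$ of length at most $2h$, and there are $O(s)$ such palindromes. Any other palindrome has the form $\rev x\mathtt0^dx$, where $x$ is a prefix of a code and $1\le d\le2s^2$. Thus $P\le C_0s^3$ for an absolute constant $C_0$. We set
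\[
k=\lceil C_0^{1/\gamma}s^{3/\gamma-2}\rceil,
\]
which ensures $P\le(ks^2)^\gamma\le n^\gamma$.

In a comb, two attachment nodes for $F$ are less than $s^2$ apart, and so are two attachment nodes for $G$. The remaining distances $d(\alpha,\beta)=s^2+s(\beta+1)-\alpha$ exceed $s^2$ and are distinct for distinct $(\alpha,\beta)$. Therefore
\[
(F_tG_t)[\alpha,\beta]=1\iff\rev{x_t}\,\mathtt0^{d(\alpha,\beta)}\,x_t\in\DPal(\T).
\]
We index the two paths of $\mathtt0$-edges below the roots of the eertree by depth. Each of these $s^3$ tests then takes $O(h)$ time.

Now let $M=sk$; other sizes are padded by a constant factor. A product of two $M\times M$ matrices splits into $k^2s$ block products of the above shape, that is, into $k^2$ batches. Since $ks^2=\Theta(s^{3/\gamma})$, the total time is, up to logarithmic factors,
\[
k^2\bigl((ks^2)^{1+\gamma/3-\epsilon}+ks^2+s^3\bigr)=O\bigl(M^3(s^{-3\epsilon/\gamma}+s^{-1}+k^{-1})\bigr).
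\]
As $0<\gamma<3/2$, both $s$ and $k$ are $M^{\Omega(1)}$, and the claim follows.
\end{proof}

\section{Conclusions and open questions}

The distinct palindromes of an unrooted tree can be computed in deterministic $O(n^{3/2})$ time, which matches their maximum number. In terms of the actual number $P$ of palindromes, the time is $O(nP^{1/3}\polylog n)$. Under the combinatorial Boolean matrix multiplication hypothesis, no combinatorial algorithm improves this by a polynomial factor for any $P=n^\gamma$ with $0<\gamma<3/2$.

This lower bound does not exclude faster algebraic algorithms. It is open whether techniques such as those behind the recent subquadratic algorithm for 3SUM~\cite{AV} can beat $nP^{1/3}$.

The eertree lets one spell every palindrome, but our sumset algorithm does not return witnesses. It is open whether both endpoints of an occurrence of every palindrome can also be found in $O(n^{3/2})$ time, and whether $P$ alone can be computed in $O(n^{3/2-\epsilon})$ time.

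\end{document}
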